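\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\wS}{\widetilde S}

\begin{document}

\title{Rational Self-Maps of Hyperk\"ahler Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

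\begin{abstract}
We show that every dominant rational self-map of the variety of lines on the generic cubic fourfold, defined over its field of coefficients, has degree prime to $3$. We also show that, outside finitely many families, a very general polarized fourfold of $K3^{[2]}$ type has no dominant rational self-map of degree greater than one with irreducible indeterminacy locus.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the field generated over $\BC$ by the $56$ indeterminate coefficients of a cubic form in six variables, and let $F_K$ be the variety of lines on the corresponding cubic fourfold. We prove the following two theorems.

\begin{thm}\label{T1}
Let $L/K$ be a finite extension of degree prime to $3$, and let $\phi:F_L\dra F_L$ be a dominant rational map over $L$. Then $\phi$ multiplies the symplectic form by an integer $\lambda\equiv1\pmod3$, and $\deg\phi=\lambda^4$. In particular, $\deg\phi\ne81$.
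\end{thm}

\begin{thm}\label{T2}
Let $(X,h)$ be a very general primitively polarized hyperk\"ahler fourfold of $K3^{[2]}$ type whose Beauville--Bogomolov degree $q=q(h)$ is at least $5\cdot10^6$. Let $\phi:X\dra X$ be a dominant rational map with $\deg\phi>1$, and write $\phi^*h=ah$. Then
\begin{enumerate}
\item $a>\frac1{81}\sqrt q\,(\deg\phi)^{1/4}$;
\item the indeterminacy locus of $\phi$ contains two irreducible surfaces whose classes in $H^4(X,\BQ)$ are linearly independent.
\end{enumerate}
In particular, there is no such map with irreducible indeterminacy locus.
\end{thm}

Theorem \ref{T2} assumes no bound on $\deg\phi$ and nothing about the singularities of the base scheme or the ramification of $\phi$.

Two constructions of non-invertible self-maps of hyperk\"ahler fourfolds are classical:
\begin{itemize}
\item if $X$ has a Lagrangian fibration, one multiplies along the fibers; such an $X$ has Picard number at least two;
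\item if $X$ is the variety of lines on a smooth cubic fourfold \cite{BD}, one sends a general line to the residual line in the plane tangent to the cubic along it \cite{V}.
\end{itemize}
The second is Voisin's map. It has $\lambda=-2$ and degree $16$. For a general cubic it has $a=7$, and its indeterminacy locus is the irreducible surface of lines of the second type \cite{A}. It exists on a locally complete family, the one with $q=6$, and it led to the first simply connected varieties with trivial canonical class and Picard number one that are known to have potentially dense rational points \cite{AC,AV}.

This raises two questions. The first is whether the variety of lines has self-maps other than the iterates of Voisin's. Problem 9 of \cite{E} asks, for a very general cubic, whether a degree outside $\{16^r\}$ can occur, for instance $81$. The second is which other locally complete families have non-invertible self-maps. For $K3$ surfaces, Dedieu \cite{D} found numerical constraints, and nonexistence on a very general surface is asserted in \cite{C} and \cite{KK}; see also \cite[Problem 8]{E}. We do not use these statements.

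Our theorems fall short of complete answers. Theorem \ref{T1} excludes degree $81$, and every degree divisible by $3$, for maps that depend rationally on the equation of the cubic, as Voisin's does. A map on a very general cubic could, however, be defined only over extensions of $K$ of degree divisible by $3$. Degrees such as $5^4$ are not excluded either. Theorem \ref{T2} shows that maps with irreducible indeterminacy locus occur in only finitely many families, but it leaves open the existence of maps whose indeterminacy locus has several components.

We prove Theorem \ref{T1} by degenerating to a cubic $f(x)+g(z)=0$, in such a way that the limit of $\phi$ commutes with an automorphism of order three. The fixed locus of this automorphism is a product $C_1\times C_2$ of plane cubics, as in an example of Namikawa \cite{N}. The limit of $\phi$ need not be defined there, but it still induces a self-map of $C_1\times C_2$, by the going-down argument of Koll\'ar and Szab\'o \cite[Appendix]{RY}. As in \cite{C}, the limit map is then controlled by the fact that a general elliptic curve has endomorphism ring $\BZ$. The congruence comes from the absence of rational points on the generic plane cubic.

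For Theorem \ref{T2} we compare $\phi^*\Omega_X$ with $\Omega_X$. Bounding maps by the Chern classes of a twisted cotangent bundle goes back to \cite{ARV} in the case of morphisms. Here the two bundles agree wherever $\phi$ is defined, so the difference of their second Chern classes is carried by the indeterminacy locus. We show that the local contributions to $c_2$ are at most linear in the multiplicities of the base locus, whereas the local contributions to $h^2$ are quadratic. When $q$ is large, all these multiplicities are large. The two sets of contributions can be compared because of the identity
\begin{equation}\label{c2}
c_2(X)=\tfrac65\,q^\vee ,
\end{equation}
where $q^\vee\in\Sym^2H^2(X,\BQ)$ is the dual of the Beauville--Bogomolov form \cite{OG}. We expect that the remaining case does not occur.

\begin{conj}
For $q\gg0$, every dominant rational self-map of a very general polarized fourfold of $K3^{[2]}$ type and degree $q$ is birational.
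\end{conj}

\medskip\noindent{\bf Conventions.}
All fields contain $\BC$. We write $q(\cdot,\cdot)$ for the Beauville--Bogomolov form and $\sigma$ for a symplectic form. A very general point of a moduli space is one outside a countable union of proper closed subvarieties. We use \cite{L} for $\BQ$-twisted bundles and for the Khovanskii--Teissier inequalities.

\section{The Multiplier and Degeneration of Cubic Fourfolds}

\subsection{The multiplier}\label{Smult}

On a fourfold $X$ of $K3^{[2]}$ type, classes $\alpha_i\in H^2(X,\BC)$ satisfy
\begin{equation}\label{fujiki}
\begin{split}
\int\alpha_1\alpha_2\alpha_3\alpha_4&=q_{12}q_{34}+q_{13}q_{24}+q_{14}q_{23},\\
\int c_2(X)\alpha_1\alpha_2&=30\,q_{12},
\end{split}
\end{equation}
where $q_{ij}=q(\alpha_i,\alpha_j)$; see \cite{OG}. Let $(X,h)$ be very general. Since the period map is open, $\Pic X=\BZ h$, and $T=h^\perp\subset H^2(X,\BQ)$ is an irreducible Hodge structure with $\End(T)=\BQ$.

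Let $\phi:X\dra X$ be dominant. Choose a smooth projective $Z$ and a birational morphism $\pi:Z\to X$ such that $\varphi=\phi\circ\pi$ is a morphism. Put $H=\pi^*h$ and $M=\varphi^*h$, and define $a$ and $b$ by
\[
\pi_*M=ah,\qquad M^2H^2=3q^2b.
\]

\begin{lem}\label{Lmult}
There is an integer $\lambda\ne0$ such that $\varphi^*t=\lambda\pi^*t$ for all $t\in T$. Moreover $\deg\phi=\lambda^4$ and
\begin{equation}\label{KT}
b\ge|\lambda|a>0.
\end{equation}
\end{lem}

\begin{proof}
The Hodge structure $H^2(Z,\BQ)$ is the direct sum of $\pi^*T$ and a space of divisor classes. Hence $\varphi^*$ maps $T$ injectively into $\pi^*T$, and does so by a rational scalar $\lambda$. This scalar is an integer because $\pi_*\varphi^*$ preserves $H^2(X,\BZ)$. Computing $\int(\varphi^*t)^4$ gives $\deg\phi=\lambda^4$.

Take $t\in T$ with $q(t)\neq0$. By \eqref{fujiki} and Poincar\'e duality, $h^3=(3q/q(t))\,ht^2$. Pulling this back by $\varphi$, we get
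\[
M^3H=\frac{3q}{q(t)}\,\lambda^2\int_X(ah)\,t^2h=3q^2\lambda^2a.
\]
Also $MH^3=3q^2a$, which is positive because $M$ and $H$ are nef and big. The inequality $(M^2H^2)^2\ge(MH^3)(M^3H)$ now gives \eqref{KT}.
\end{proof}

The varieties of lines of cubic fourfolds form a locally complete family \cite{BD}. If $\phi$ is as in Theorem \ref{T1}, then $\phi^*\sigma=\lambda\sigma$ for some $\lambda\in L^*$. Spread $\phi$ out over a complex variety with function field $L$. By Lemma \ref{Lmult}, the function $\lambda$ takes integer values at very general points. So it is a constant integer, and $\deg\phi=\lambda^4$. It remains to prove the congruence.

\subsection{Degeneration of the cubic}

Split the coordinates into $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$. Let $f(x)$, $P(x,y)$, $Q(x,y)$ and $g(y)$ be forms of bidegrees $(3,0)$, $(2,1)$, $(1,2)$ and $(0,3)$ with indeterminate coefficients, and let $k_0$ be the field generated over $\BC$ by these coefficients. The cubic form
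\begin{equation}\label{cubic}
f(x)+u\bigl(P(x,y)+Q(x,y)+g(y)\bigr)
\end{equation}
has algebraically independent coefficients, so it defines an embedding $K\subset k_0((u))$.

One of the field factors $L_1$ of $L\otimes_Kk_0((u))$ has degree prime to $3$ over $k_0((u))$. It is a complete discretely valued field. Both its ramification index and the degree of its residue field $k_1$ over $k_0$ are prime to $3$. Therefore $L_2=L_1(t)$, with $t^3=u$, is a totally ramified cyclic cubic extension of $L_1$. Let $R$ be its valuation ring, whose residue field is again $k_1$. In the coordinates $x$ and $z=ty$, the form \eqref{cubic} becomes
\[
f(x)+g(z)+tQ(x,z)+t^2P(x,z).
\]
This cubic is smooth over $R$. Its relative variety of lines $\CF$ is smooth and projective over $R$, and the special fiber $F_0$ is the variety of lines on $f(x)+g(z)=0$ over $k_1$.

Let $\zeta$ be a primitive cube root of unity. The element $t\mapsto\zeta t$ of the Galois group of $L_2/L_1$ fixes $x$ and $y$ and multiplies $z$ by $\zeta$. So it acts on $\CF$, and it induces on $F_0$ the $k_1$-automorphism $\tau$ given by $(x,z)\mapsto(x,\zeta z)$.

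\begin{lem}\label{Lspec}
There is a rational map $\phi_0:F_0\dra F_0$ over $k_1$ that commutes with $\tau$ and satisfies $\phi_0^*\sigma=\lambda\sigma$.
\end{lem}

\begin{proof}
Since $\CF$ is regular and proper over $R$, the map $\phi:\CF\dra\CF$ is defined at the generic point of $F_0$. Let $\phi_0$ be its restriction. It commutes with $\tau$ because $\phi$ is defined over $L_1$. A generator $\sigma$ of $H^0(\Omega^2_{\CF/R})$ restricts to a symplectic form on $F_0$, since Hodge cohomology commutes with base change. The identity $\phi^*\sigma=\lambda\sigma$ holds on the whole domain of definition of $\phi$, and hence it restricts to $F_0$.
\end{proof}

\subsection{The fixed surface}

Let $C_1=\{f=0\}$ and $C_2=\{g=0\}$ be the smooth cubic curves in the two eigenplanes of $\tau$. An invariant line either lies in an eigenplane or joins a point of one eigenplane to a point of the other. So the fixed locus of $\tau$ on $F_0$ is the surface
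\[
\Sigma\cong C_1\times C_2
\]
of lines joining $C_1$ to $C_2$.

The linear map $(x,z)\mapsto(x,\zeta z)$ preserves $f+g$ and has determinant one. It therefore acts trivially on $H^{3,1}$ of the cubic, which is spanned by the residue of $\Omega/(f+g)^2$, where $\Omega$ is the standard generator of $H^0(\Omega^5_{\PP^5}(6))$. By \cite{BD}, $\tau^*\sigma=\sigma$. It follows that $\sigma|_\Sigma$ is nondegenerate, and that the normal bundle $N$ of $\Sigma$ is the sum of two line bundles on which $\tau$ acts by $\zeta$ and $\zeta^2$.

\begin{prop}\label{Pfix}
There is a morphism $\psi:\Sigma\to\Sigma$ over $k_1$ such that $\psi^*(\sigma|_\Sigma)=\lambda\,\sigma|_\Sigma$.
\end{prop}

\begin{proof}
Let $p:F_0'\to F_0$ be the blowup along $\Sigma$. Its exceptional divisor $\PP(N)$ contains a section $\Sigma'$ given by one of the two eigenbundles, and $\tau$ fixes $\Sigma'$ pointwise. A rational map from a smooth variety to a projective variety is defined at the generic point of every divisor. We may thus restrict $\phi_0\circ p$ to $\PP(N)$, and then restrict the result to $\Sigma'$.

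Each restriction is $\tau$-equivariant and pulls $\sigma$ back to the restriction of $\lambda p^*\sigma$. In particular the last one takes values in the fixed locus. We obtain a rational map $\psi:\Sigma\cong\Sigma'\dra\Sigma$ with the required action on $\sigma|_\Sigma$. It is a morphism because $\Sigma$ is a torsor under an abelian surface.
\end{proof}

\begin{lem}\label{Lperiod}
If the Picard variety $\Pic^n_{C_i}$ has a $k_1$-point, then $3\mid n$.
\end{lem}

\begin{proof}
Suppose that $3\nmid n$. Adding the conjugates of the point gives a $k_0$-point of $\Pic^{n[k_1:k_0]}_{C_i}$, and the integer $n[k_1:k_0]$ is prime to $3$. Since $\Pic^3_{C_i}$ also has a $k_0$-point, so does $\Pic^1_{C_i}=C_i$.

A proper scheme over a regular local ring that has a point over the fraction field has a point over the residue field. Apply this to the local rings of the affine space of coefficients. It follows that every plane cubic over every extension of $\BC$ has a rational point. This is false for $x_0^3+sx_1^3+s^2x_2^3=0$ over $\BC(s)$, because the $s$-adic valuations of the nonzero terms are distinct modulo $3$.
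\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The Jacobians $J_1$ and $J_2$ of $C_1$ and $C_2$ have algebraically independent $j$-invariants. So $\End(J_1\times J_2)=\BZ\times\BZ$, even over $\bar k_1$. The linear part of $\psi$ is therefore a pair of integers $(\mu_1,\mu_2)$, and $\lambda=\mu_1\mu_2$ by Proposition \ref{Pfix}. Moreover $\psi=\psi_1\times\psi_2$, where $\psi_i:C_i\to C_i$ is a $k_1$-morphism with linear part $\mu_i$.

The divisor class $[\psi_i(c)]-\mu_i[c]$ does not depend on $c\in C_i(\bar k_1)$. It is thus Galois invariant and defines a $k_1$-point of $\Pic^{1-\mu_i}_{C_i}$. By Lemma \ref{Lperiod}, $\mu_1\equiv\mu_2\equiv1\pmod3$. Hence $\lambda\equiv1\pmod 3$.
\end{proof}

\begin{rem}
The powers of $-2$ are dense in $1+3\BZ_3$. So the iterates of Voisin's map show that no stronger congruence holds modulo a power of $3$.
\end{rem}

\section{Degeneration to a Hilbert Square}

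From now on $q\ge5\cdot10^6$, and $k$ is the largest odd integer with $9k^2\le q$. Thus $k>\sqrt q/3-2>700$.

\begin{prop}\label{Pnef}
For a very general $(X,h)$ of degree $q$, the $\BQ$-twisted bundle $\Omega_X\langle\frac2kh\rangle$ is nef.
\end{prop}

\begin{proof}
Let $d$ be the divisibility of $h$, that is, the positive generator of $q(h,H^2(X,\BZ))$. Either $d=1$, or $d=2$ and $q\equiv6\pmod8$. The moduli space with given $q$ and $d$ is irreducible; see \cite{DM}. For each rational $\kappa>2/k$, the ampleness of $\Omega_X\langle\kappa h\rangle$ is an open condition. So it suffices to find one member of the moduli space with the stated property.

The integer $r=q-8(k+1)^2+2k^2$ is even, and it is divisible by $8$ if $d=2$. Division with remainder gives integers $x$ and $y$ with
\[
r=2d(k+1)x+d^2y,\qquad y\text{ even},\qquad0<y\le2(k+1)/d.
\]
Then $x\ge(3k^2-20k-12)/(4k+4)\ge k/2$, and hence $x^2-8y>52$. Consider the even lattice of signature $(1,1)$ with basis $A,B$ and
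\[
A^2=8,\qquad AB=x,\qquad B^2=y.
\]
It is the Picard lattice of a $K3$ surface $S$ \cite{M}. For $D=\alpha A+\beta B$ we have
\[
(AD)^2-8D^2=\beta^2(x^2-8y).
\]
Therefore no nonzero class satisfies both $D^2\ge-2$ and $|AD|\le6$. After acting by the Weyl group and a sign, we may assume that $A$ is ample, and then every curve on $S$ has degree at least $7$. By \cite{SD}, $|A|$ embeds $S$ in $\PP^5$ as an intersection of quadrics. Since $S$ contains no line, no line meets it in a scheme of length three. That is, $A$ is $2$-very ample.

We claim that $B$ is nef. It lies in the positive cone, so otherwise $BC<0$ for some $(-2)$-curve $C=\alpha A+\beta B$. Since $A^2$, $AB$ and $B^2$ are positive, $\alpha\beta<0$. Now
\[
-2=\alpha\,(AC)+\beta\,(BC).
\]
The right side is positive if $\alpha>0>\beta$, and it is at most $-8$ if $\alpha<0<\beta$. This proves the claim.

Write $H^2(S^{[2]},\BZ)=H^2(S,\BZ)\oplus\BZ\delta$, where $2\delta$ is the exceptional divisor and $q(\delta)=-2$. Since $A$ is $2$-very ample, $A-\delta$ is very ample on $S^{[2]}$ \cite{CG}. The class $A+dB$ is nef on $S^{[2]}$, so
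\[
h=k(A-\delta)+(A+dB)=(k+1)A+dB-k\delta
\]
is ample. It is primitive, of square $q$ and divisibility $d$. Finally, $\Omega_{S^{[2]}}(2(A-\delta))$ is a quotient of the restriction of the globally generated bundle $\Omega_{\PP^N}(2)$. Hence $\Omega_{S^{[2]}}\langle\frac2kh\rangle$ is nef.
\end{proof}

We also need the fact that curves on a very general $(X,h)$ have large degree. The class of a curve $C$ annihilates $T$, so $\alpha\cdot C=c\,q(h,\alpha)$ for some $c\in\BQ$ and all $\alpha\in H^2(X,\BZ)$. Integrality gives $cd\in\BZ$, and therefore
\begin{equation}\label{mindeg}
h\cdot C\ge q/2.
\end{equation}

\section{A Local Estimate}

In this section $\wS\to S$ is a composition of $n$ point blowups over a single point of a smooth surface. Let $E_1,\dots,E_n$ be the total transforms of the exceptional curves, numbered in the order in which they appear. Then $E_i^2=-1$ and $E_iE_j=0$ for $i\ne j$, and the relative canonical divisor is $\Delta=\sum E_j$.

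\begin{lem}\label{Lchain}
There is a chain of divisors $\Delta=D_0>D_1>\dots>D_N=-\Delta$ such that each $D_l-D_{l+1}$ is an irreducible exceptional curve $C_l$ with $D_lC_l\ge-1$.
\end{lem}

\begin{proof}
We first descend from $\Delta$ to $0$ through divisors of the form $D=\sum_{j\in J}E_j$. Let $i$ be the largest element of $J$, and let $C$ be the strict transform of the $i$th exceptional curve. Then $C=E_i-\sum_{j\in J'}E_j$ for some set $J'$ of indices greater than $i$. Hence $DC=-1$, and $D-C$ is again of the same form. The process ends at $0$, because the divisors are effective and strictly decreasing.

Next let $W\neq0$ be an effective exceptional divisor. Since $H^1(\CO_W)=0$, we have $(\Delta+W)W=-2\chi(\CO_W)<0$. So some component $C$ of $W$ has $(\Delta+W)C\le-1$. By adjunction, $(W-C)C\le1$. Thus the step from $-(W-C)$ to $-W$ is of the required kind. Starting from $W=\Delta$ and repeating, we obtain the chain from $0$ to $-\Delta$ in reverse order.
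\end{proof}

\begin{lem}\label{Llocal}
Let $V$ be a vector bundle of rank $4$ on $\wS$, let $M$ be a nef divisor and let $\kappa\ge0$. Suppose that, for every irreducible exceptional curve $C$, every quotient line bundle of $V|_C$ has degree at least $-\kappa\,MC$. Then every quotient $G$ of $V(\Delta)/V(-\Delta)$ satisfies
\[
\chi(G)\ge-8\kappa\,M\Delta.
\]
\end{lem}

\begin{proof}
The chain of Lemma \ref{Lchain} induces a filtration of $G$ whose $l$th graded piece is a quotient of $V(D_l)|_{C_l}$. On $C_l\cong\PP^1$, this piece is the sum of a torsion sheaf and at most four line bundles, each of degree at least $-\kappa MC_l-1$. So its Euler characteristic is at least $-4\kappa MC_l$. Now sum over $l$ and use $\sum C_l=2\Delta$.
\end{proof}

\section{The Push-forward $\pi_*(\varphi^*c_2)$}

\subsection{Resolution along the base surfaces}

Let $(X,h)$ and $\phi$ be as in Theorem \ref{T2}, so that $|\lambda|\ge2$. Let $F_1,\dots,F_m$ be the two-dimensional components of the indeterminacy locus.

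The ring $\CO_{X,F_i}$ is regular of dimension two. So over its spectrum $\phi$ is resolved by finitely many blowups at closed points of indeterminacy. Spreading out, we find a closed set $W\subset X$ of dimension at most one, with complement $U$, such that:
\begin{itemize}
\item the surfaces $F_i\cap U$ are smooth and disjoint;
\item over $U$, the map $\phi$ is resolved by a sequence of blowups along smooth surfaces, each finite and \'etale over some $F_i\cap U$;
\item each center lies in the indeterminacy locus of the map at that stage.
\end{itemize}
We choose the model $Z$ of \S\ref{Smult} to agree with this resolution over $U$.

Let $S\subset X$ be the intersection of two general very ample divisors. It misses $W$ and meets each $F_i$ transversely at general points. So $\wS=\pi^{-1}(S)\to S$ is a composition of point blowups. Fix $p\in S\cap F_i$, let $E_1,\dots,E_n$ be the total exceptional curves over $p$, and put
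\[
m_j=ME_j,\qquad e_i=\sum_jm_j^2.
\]
Over $p$, the exceptional divisor $aH-M$ restricts to $\sum m_jE_j$. Each $m_j$ is positive, because the corresponding center lies in the indeterminacy locus. Since $m_j=h\cdot\varphi_*E_j$, \eqref{mindeg} gives
\begin{equation}\label{mj}
m_j\ge q/2.
\end{equation}
The class $\pi_*\bigl((aH-M)^2\bigr)$ is carried by $W\cup\bigcup F_i$, and its coefficient along $F_i$ can be computed on $\wS$. Hence
\begin{equation}\label{pushM}
\pi_*(M^2)=a^2h^2-\sum_ie_i[F_i].
\end{equation}

\subsection{The two cotangent bundles}

\begin{prop}\label{Pc2}
There are integers $\gamma_i$ such that
\begin{equation}\label{pushc}
\pi_*\varphi^*c_2(X)=c_2(X)+\sum_i\gamma_i[F_i]
\end{equation}
and
\begin{equation}\label{gamma}
0\le\gamma_i\le\frac{32}{kq}\,e_i.
\end{equation}
\end{prop}

\begin{proof}
Let $\CA=\pi^*\Omega_X$ and $\CB=\varphi^*\Omega_X$, viewed as subsheaves of $\Omega_Z$. Since $\varphi^*\sigma^2=\lambda^2\pi^*\sigma^2$, the maps $\pi$ and $\varphi$ have the same ramification divisor $\Delta$. By Cramer's rule, both $\CA$ and $\CB$ contain $\Omega_Z(-\Delta)$. Therefore
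\[
\CB(-\Delta)\subset\CA\subset\CB(\Delta).
\]
The sheaf $\CG=\CB(\Delta)/\CA$ is supported on the exceptional locus of $\pi$. Using $c_1(\CA)=c_1(\CB)=0$ and $c_1(Z)=-\Delta$, we find
\[
\ch(\CG)\td(Z)=4\Delta+\bigl(c_2(\CA)-c_2(\CB)\bigr)+\text{terms of higher degree}.
\]
As $\pi_*\Delta=0$, the Grothendieck--Riemann--Roch theorem gives \eqref{pushc}, where $-\gamma_i$ is the alternating sum of the lengths of the sheaves $R^l\pi_*\CG$ at the generic point of $F_i$.

The surface $\wS$ is cut out by a regular sequence, and $\CA\to\CB(\Delta)$ remains injective on it. So base change gives $\gamma_i=-\chi(G)$, where $G$ is the part of $\CG|_{\wS}$ lying over $p$.

Near $p$, the inclusion $\pi_*(\CA|_{\wS})\subset\pi_*(\CB(\Delta)|_{\wS})$ is an equality. Indeed, the first sheaf is locally free, the second is torsion free, and they agree away from $p$. Since $R^1\pi_*(\CA|_{\wS})=0$, we conclude that $H^0(G)=0$. Thus $\gamma_i=h^1(G)\ge0$.

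For the upper bound, note that $\Delta$ restricts to $\sum E_j$ over $p$. By Proposition \ref{Pnef}, Lemma \ref{Llocal} applies to $V=\CB|_{\wS}$ with $\kappa=2/k$. Together with \eqref{mj}, it gives
\[
\gamma_i\le\frac{16}k\sum_jm_j\le\frac{32}{kq}\sum_jm_j^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Normalize $\sigma$ so that $q(\sigma,\bar\sigma)=1$, and put
\[
v_i=\int_{F_i}\sigma\bar\sigma\ge0,\qquad w_i=\frac1q\int_{F_i}h^2>0.
\]
For $\alpha\in H^4(X,\BQ)$, Lemma \ref{Lmult} gives
\[
\int_X(\pi_*\varphi^*\alpha)\,\sigma\bar\sigma
=\lambda^{-2}\int_Z\varphi^*(\alpha\sigma\bar\sigma)
=\lambda^2\int_X\alpha\sigma\bar\sigma.
\]
So pairing \eqref{pushM} and \eqref{pushc} with $\sigma\bar\sigma$ and using \eqref{fujiki}, we get
\begin{align}
\sum e_iv_i&=q(a^2-\lambda^2),\label{I1}\\
\sum\gamma_iv_i&=30(\lambda^2-1).\label{I2}
\end{align}
The class $q^\vee-h^2/q$ lies in $\Sym^2T$. Hence \eqref{c2} and Lemma \ref{Lmult} imply
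\[
\varphi^*c_2(X)=\lambda^2\pi^*c_2(X)+\frac6{5q}\,(M^2-\lambda^2H^2).
\]
So pairing \eqref{pushM} and \eqref{pushc} with $h^2/q$, we get
\begin{align}
\sum e_iw_i&=3q(a^2-b),\label{I3}\\
\sum\gamma_iw_i&=30(\lambda^2-1)+\tfrac{18}5(b-\lambda^2).\label{I4}
\end{align}

Since $|\lambda|\ge2$, the relations \eqref{gamma}, \eqref{I3} and \eqref{I4} yield
\[
\frac{18}5(b-\lambda^2)<\frac{96}k(a^2-b).
\]
By \eqref{KT}, this remains true when $b$ is replaced by $|\lambda|a$:
\[
\frac{18}5|\lambda|\,(a-|\lambda|)<\frac{96}k\,a\,(a-|\lambda|).
\]
We have $a\ge|\lambda|$ by \eqref{I1}, and the strict inequality excludes $a=|\lambda|$. Therefore
\begin{equation}\label{rho}
\frac a{|\lambda|}>\frac{3k}{80}>\frac{\sqrt q}{80}-\frac3{40}>\frac{\sqrt q}{81}.
\end{equation}
This proves (1).

We now have $b\ge|\lambda|a>\lambda^2$. By \eqref{I1} and \eqref{I3},
\[
\sum e_i(w_i-3v_i)=3q(\lambda^2-b)<0.
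\]
So there is a component $F_i$ with $w_i<3v_i$. On the other hand, \eqref{I2}, \eqref{I4}, \eqref{KT} and \eqref{rho} give
\[
\frac{\sum\gamma_jw_j}{\sum\gamma_jv_j}
=1+\frac3{25}\cdot\frac{b-\lambda^2}{\lambda^2-1}
>\frac3{25}\cdot\frac a{|\lambda|}
>\frac{\sqrt q}{675}>3.
\]
Since all $\gamma_j$ are nonnegative, there is a component $F_j$ with $w_j>3v_j$. The vectors $(v_i,w_i)$ and $(v_j,w_j)$ have positive second coordinates and lie on opposite sides of the line $w=3v$, so they are linearly independent. Hence so are the classes $[F_i]$ and $[F_j]$. This proves (2). \qed

\begin{rem}
The identities \eqref{I1}--\eqref{I4} hold for every $q$. For Voisin's map they are satisfied with $q=6$, $\lambda=-2$, $a=7$, $b=91/4$, and a single surface with $e=9$, $\gamma=3$, $v=30$ and $w=105/2$.
\end{rem}

\end{document}
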